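\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}

\title[Carleson measures and weighted composition operators]
{Carleson measures and weighted composition operators on $F(p,q,s)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun and Liu characterized the bounded and the compact operators
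$f\mapsto u\,(f^{(n)}\circ\varphi)$ between $F(p,q,s)$ spaces for $n\ge1$.
We settle the remaining order $n=0$ for all admissible source and target
parameters, with two-sided norm and essential-norm estimates. The main step
describes the measures for which $F(p,q,s)$ embeds in $L^r(\mu)$, for every
$0<r<\infty$. The embedding is reduced to two positive dyadic inequalities,
which are evaluated by a scalar recursion. For the Bloch space, and for
Dirichlet-type spaces with $r<p$, the criterion is a single integral.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation and function spaces}

Let $\D$ be the unit disk, $dA$ normalized area measure, and
$\sigma_w(z)=(w-z)/(1-\overline wz)$. A triple $(p,q,s)$ is
\emph{admissible} if $0<p<\infty$, $q>-2$, $s\ge0$ and $q+s>-1$. Zhao's space
$F(p,q,s)$ \cite{Zhao} is formed by the analytic functions with
\[
 \|f\|_{F(p,q,s)}^p=|f(0)|^p+\sup_{w\in\D}\int_\D
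 |f'(z)|^p(1-|z|^2)^q(1-|\sigma_w(z)|^2)^s\,dA(z)<\infty .
\]
The family contains the Dirichlet-type spaces $\mathcal D^p_q=F(p,q,0)$, the
spaces $Q_s=F(2,0,s)$, $BMOA=Q_1$ and the Bloch space $\mathcal B=Q_2$. To an
admissible source triple we attach
\begin{equation}\label{eq:param}
 d=q+s+2-p,\qquad \gamma=\frac{q+2}{p}-1=\frac{d-s}{p},
\end{equation}
and we fix an integer $L\ge1$ with $p(L+1)>d+(p-1)_+$. Admissibility gives
$p+d>\max\{1,s\}$.

Constants in $\lesssim$ and $\approx$ depend only on the exponents and on $L$.
They never depend on measures, symbols, supports or truncations. We write
$P'=P/(P-1)$ for $P>1$, and $\|\cdot\|_e$ for the essential norm.

\subsection{Background and earlier results}

Sun and Liu \cite[Theorems~6.1--6.2]{SL} estimated the norm and the essential
norm of $f\mapsto u\,(f^{(n)}\circ\varphi)$ between any two admissible spaces
when $n\ge1$. Their criterion is an explicit dyadic recursion. It does not
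cover $n=0$, that is, weighted composition and multiplication operators. The
obstacle is the embedding
\begin{equation}\label{eq:emb}
 \operatorname{id}:F(p,q,s)\longrightarrow L^r(\mu).
\end{equation}
A derivative of $f$ at $z$ is governed by one Whitney rectangle. The value
$f(z)$ collects contributions from all larger scales, and these may cancel.

Several cases of \eqref{eq:emb} are known. Arcozzi, Rochberg and Sawyer
\cite{ARS} used a positive tree model for Besov spaces with $1<p\le r$ and
$q<p-1$. Pau and Zhao \cite{PZ} treated embeddings of $F(p,q,s)$ into tent
spaces in restricted ranges. Girela, Pel\'aez, P\'erez-Gonz\'alez and
R\"atty\"a \cite{GPPR} found a necessary and a different sufficient
logarithmic condition for $\mathcal B$.

The closest results date from 2026. Hu and Zhou \cite{HZBloch} characterized
the embeddings of $\mathcal B$ and $Q_s$ into $L^r(\mu)$, and Cao, Jiang and Li
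\cite{CJL1} those of $Q_K$ into $L^2(\mu)$. These papers use capacities defined
by extremal problems for Gram matrices of analytic test functions. Hu and Zhou
\cite{HZDir} also solved the problem for $\mathcal D^p_{p-1}$ with $r=p>2$, in
terms of a packing energy and a Haar energy. Composition operators on $Q_s$ and
$Q_K$ are characterized in \cite{HZComp,HLXZ}, and weighted composition
operators $Q_{s_1}\to Q_{s_2}$ with $0<s_2<1$ in \cite{CJL2}.

\subsection{Objectives, methods and contributions}

We solve \eqref{eq:emb} for every admissible triple and every $0<r<\infty$
(Theorem~\ref{thm:embedding}). From this we obtain the order-zero theorem for
every pair of admissible triples (Theorem~\ref{thm:operator}).

The first step removes the cancellation. We expand $f$ in smooth atoms and
split the expansion into a martingale with respect to $\mu$ and a drift. As a
result, \eqref{eq:emb} is equivalent to $L^r(\mu)$ bounds for the two positive
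expressions
\[
 \Bigl(\sum_I a_I^2\one_{S(I)}\Bigr)^{1/2}
 \qquad\text{and}\qquad \sum_I\beta_Ia_I\one_{S(I)} ,
\]
where $a$ satisfies a packing condition. The number $\beta_I$ measures how far
the angular distribution of $\mu$ in the Carleson square $S(I)$ is from a
polynomial. The second step evaluates such bounds, for arbitrary weights and
exponents, by one upward and one downward pass through the tree
(Theorem~\ref{thm:tree}).

The linear recursion in Lemma~\ref{lem:linear} and the two-kernel separation
in Section~\ref{sec:operators} come from \cite{SL}. That separation is used at
order zero in \cite{CJL2}. A criterion with two terms, one of them recording
the imbalance of $\mu$, already occurs in \cite{HZDir}. We also use almost
diagonal matrices as in \cite{FJ}, the one-third shift of the dyadic grid
\cite{Mei}, and greedy selection for submodular functions \cite{FNW}. The link
between Bloch functions and martingales is developed in \cite{Makarov}, and the
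numbers $\beta_I$ resemble Tolsa's $\alpha$-coefficients \cite{Tolsa}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the sampling and synthesis estimates.
Section~\ref{sec:tree} evaluates the positive dyadic inequalities.
Sections~\ref{sec:embedding} and~\ref{sec:operators} treat embeddings and
operators. Section~\ref{sec:forms} gives simpler formulas in particular ranges.

\subsection{Scope and relation to earlier results}

\emph{Operators: Theorem~\ref{thm:operator}.} Together with \cite{SL}, this
theorem covers every order $n\ge0$ with no restriction on the six space
parameters. The setting of \cite{CJL2} is the case $p_1=p_2=2$, $q_1=q_2=0$,
$s_1>0$, $0<s_2<1$.

\smallskip\noindent
\emph{Embeddings: Theorem~\ref{thm:embedding} and Section~\ref{sec:forms}.}
Within the $F$ scale, \cite{HZBloch,CJL1} concern $(p,q)=(2,0)$, and
\cite{HZDir} concerns $s=0$, $q=p-1$, $r=p$. We allow all four parameters to
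vary. For $(p,q)=(2,0)$ the form of the criterion is also different, since it
involves no analytic test functions and no matrices. In particular,
Corollary~\ref{cor:Bloch} replaces the Bloch capacity of \cite{HZBloch} by one
integral. Corollary~\ref{cor:Dirichlet} includes $\mathcal D^p_{p-1}$ with
$p>2$ and $r<p$.

\smallskip\noindent
\emph{What is not claimed.} As in \cite{SL}, the general criterion is a
recursion on finite trees followed by a supremum over the depth. Ours has two
scalar variables, and we reduce it further only in the ranges of
Section~\ref{sec:forms}. General $Q_K$ spaces are not considered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic grids and sampling}

Identify the circle with $\T=\mathbb R/\mathbb Z$ and write
$z=|z|e^{2\pi i\theta(z)}$, with $\theta(0)=0$. Let $\cT^0$ be the tree of
half-open dyadic subintervals of $[0,1)$, and let $\cT^1=\cT^0+1/3$. In either
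grid the root is denoted by $\T$ and the parent of $I$ by $\hat I$. The arc $I$
has generation $j$ if $|I|=2^{-j}$. Put
\[
 S(I)=\{z:\theta(z)\in I,\ 1-|I|\le|z|<1\},\qquad
 Q(I)=\{z\in S(I):|z|<1-|I|/2\}.
\]
For each grid the sets $Q(I)$ partition $\D$, and $I(z)$ is the arc with
$z\in Q(I(z))$. The notation $I\ni z$ means $z\in S(I)$. Let $z_I$ be the point
of modulus $1-3|I|/4$ above the midpoint of $I$. For a measure $\mu$, write
$\mu_I=\mu(S(I))$.

An \emph{array} is a nonnegative function on one grid. Put $b_I=|I|^s$ and
$x(J)=\sum_{I\subseteq J}x_I$. The array $x$ is \emph{feasible} if
$x(J)\le b_J$ for all $J$. Set
\[
 \|a\|^p=\sup_K|K|^{-s}\sum_{I\subseteq K}a_I^p|I|^d .
\]
By \eqref{eq:param},
\begin{equation}\label{eq:ax}
 \|a\|\le1\iff a_I=|I|^{-\gamma}(x_I/b_I)^{1/p}\ \text{ with $x$ feasible}.
\end{equation}
We say that $a$ \emph{starts at $n$} if it vanishes in generations
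$0,\dots,n-1$.

Let $B_I$ be the hyperbolic disk about $z_I$ of a large fixed radius, and put
$a_I(f)=|I|\sup_{B_I}|f'|$. Zhao's square characterization
\cite[Theorem~2.4]{Zhao}, which is trivial for $s=0$, states that
\[
 \|f\|_{F(p,q,s)}^p\approx|f(0)|^p+
 \sup_I|I|^{-s}\int_{S(I)}|f'|^p(1-|z|^2)^{q+s}\,dA ,
\]
the supremum being over all arcs. The submean inequality and bounded overlap
of the enlarged disks give the first estimate below. Covering an arc by two
dyadic arcs of comparable length gives the second:
\begin{equation}\label{eq:sampling}
 \begin{gathered}
 \|a(f)\|\lesssim\|f\|_{F(p,q,s)},\\
 \|f\|_{F(p,q,s)}\lesssim|f(0)|+\|a\|\quad
 \text{if }|J||f'|\le a_J\text{ on every }Q(J).
 \end{gathered}
\end{equation}

\subsection{An almost diagonal estimate and kernel sums}

Let $\Delta(I,J)=|I|+|J|+\operatorname{dist}(I,J)$, and define
\[
 \kappa_{\varepsilon,M}(I,J)=
 \frac{|J|^\varepsilon|I|^M}{\Delta(I,J)^{\varepsilon+M}},\qquad
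 (H_{\varepsilon,M}a)_J=\sum_I\kappa_{\varepsilon,M}(I,J)\,a_I .
\]

\begin{lemma}\label{lem:diag}
Let $\varepsilon\ge0$ and $M>0$ satisfy $p\varepsilon+d>\max\{1,s\}$ and
$pM>d+(p-1)_+$. Then $\|H_{\varepsilon,M}a\|\lesssim\|a\|$. Moreover, there is
$\eta>0$ such that
$(H_{\varepsilon,M}a)_J\lesssim2^{-n\eta}|J|^{-\eta-\gamma}\|a\|$ whenever $a$
starts at $n$.
\end{lemma}

\begin{proof}
Summing one generation at a time gives
\begin{equation}\label{eq:basic}
 \sum_J|J|^{\tau}\Delta(I,J)^{-\tau'}\lesssim|I|^{\tau-\tau'},
 \qquad \tau'>\tau>1 .
\end{equation}
We claim that
$(H_{\varepsilon,M}a)_J^p\lesssim\sum_I\kappa_{\alpha,\lambda}(I,J)a_I^p$ for
some $\alpha,\lambda$ with $\alpha+d>\max\{1,s\}$ and $\lambda>d$. For $p\le1$
take $\alpha=p\varepsilon$ and $\lambda=pM$. For $p>1$, \eqref{eq:basic} gives
$\sum_I\kappa_{\eta,1+\eta}(I,J)\lesssim1$. H\"older's inequality then proves
the claim with $\alpha=p\varepsilon-\eta(p-1)$, $\lambda=pM-(1+\eta)(p-1)$ and
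$\eta>0$ small.

Fix $K$, multiply the claim by $|J|^d$, and sum over $J\subseteq K$. The arcs
$I$ with $\Delta(I,K)\le2^m|K|$ lie in boundedly many dyadic arcs of length
$\lesssim2^m|K|$. Hence the sum of $a_I^p|I|^d$ over them is
$\lesssim(2^m|K|)^s\|a\|^p$. By \eqref{eq:basic}, the arcs with
$\Delta(I,K)\le8|K|$ therefore contribute $\lesssim|K|^s\|a\|^p$.

If $2^{m-1}|K|<\Delta(I,K)\le2^m|K|$ with $m\ge4$, then
$\Delta(I,J)\approx2^m|K|$ and
$|I|^\lambda\le|I|^d(2^m|K|)^{\lambda-d}$. Also
$\sum_{J\subseteq K}|J|^{\alpha+d}\lesssim|K|^{\alpha+d}$. These arcs
contribute $\lesssim2^{-m(\alpha+d-s)}|K|^s\|a\|^p$, which is summable in $m$.

For the last assertion choose $\eta$ so that $M-\eta$ still satisfies the
hypothesis. Then
$(H_{\varepsilon,M}a)_J\le(2^{-n}/|J|)^\eta(H_{\varepsilon,M-\eta}a)_J$, and
every array satisfies $a_J\le|J|^{-\gamma}\|a\|$.
\end{proof}

\begin{lemma}\label{lem:kernels}
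Let $M\ge1$ be an integer with $pM>d+(p-1)_+$, and put
$g_{I,M}(z)=|I|^M(1-\overline{z_I}z)^{-M}$. Then $|g_{I,M}|\approx1$ on $S(I)$.
For finitely supported $a$ with $\|a\|\le1$ and any signs, the sums
$\sum_I\pm a_Ig_{I,M}$ are uniformly bounded in $F(p,q,s)$. If $a$ starts at
$n$, they tend to zero locally uniformly as $n\to\infty$, uniformly in $a$ and
in the signs.
\end{lemma}

\begin{proof}
On $Q(J)$ we have $|1-\overline{z_I}z|\approx\Delta(I,J)$. This proves the
first assertion. It also shows that such a sum $f$ satisfies
$|J||f'|\lesssim(H_{1,M}a)_J$ on $Q(J)$ and $|f(0)|\lesssim(H_{1,M}a)_\T$. Now
apply Lemma~\ref{lem:diag} and \eqref{eq:sampling}.
\end{proof}

\section{Evaluation of the sequence conditions}\label{sec:tree}

Fix a grid and an exponent $0<P<\infty$. We work on the finite tree of
generations $0,\dots,N$. All constants are independent of $N$.

\subsection{The linear condition}

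Given an array $v$, define for $t>0$, starting from the leaves,
\[
 \xi_I(t)=\begin{cases}b_I\bigl(v_I/(tb_I)\bigr)^{P'},&P>1,\\
 b_I\one_{\{v_I>tb_I\}},&P\le1,\end{cases}
 \qquad
 \Lambda_I(t)=\min\Bigl\{b_I,\ \xi_I(t)+\sum_{\hat J=I}\Lambda_J(t)\Bigr\}.
\]
Up to normalization, this is the recursion of \cite[Proposition~6.1]{SL}. We
need a version in which the total mass is prescribed. Put
\[
 V_K(m)=\int_0^\infty\min\{m,\Lambda_K(t)\}\,dt,\qquad
 \ell_K(x)=\sum_{I\subseteq K}v_I(x_I/b_I)^{1/P},
\]
and let $\cM_K\subseteq[0,b_K]$ be the closure of the range of $\Lambda_K$. It
contains $0$. The function $V_K$ is continuous and nondecreasing, with
$V_K(0)=0$. It is affine on each gap of $\cM_K$ and constant to the right of
$\max\cM_K$.

\begin{lemma}\label{lem:linear}
\textup{(a)} If $x$ is feasible, then $\ell_K(x)\le V_K(x(K))$.

\textup{(b)} For $m\in\cM_K$ there is a feasible $x$, supported on subarcs of
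$K$, with $x(K)\le m$ and $\ell_K(x)\gtrsim V_K(m)$. If $P\le1$, one may take
$x_I\in\{0,b_I/2\}$.
\end{lemma}

\begin{proof}
For feasible $x$, induction from the leaves gives
\begin{equation}\label{eq:minxi}
 \sum_{I\subseteq K}\min\{x_I,\xi_I(t)\}\le\min\{x(K),\Lambda_K(t)\}.
\end{equation}
The integral of $\min\{x_I,\xi_I(t)\}$ over $t>0$ is $Pv_I(x_I/b_I)^{1/P}$ if
$P>1$. It is $v_Ix_I/b_I\ge v_I(x_I/b_I)^{1/P}$ if $P\le1$. This proves (a).

In (b), compactness lets us assume $m=\Lambda_K(\tau)$ with $\tau>0$. Then
$\min\{m,\Lambda_K(t)\}=\Lambda_K(t\vee\tau)$.

Let $P>1$. The second entry of the minimum defining $\Lambda_I$ is continuous
and nonincreasing, and it tends to zero. Thus $\Lambda_I(t)$ is its value at
$t\vee\tau_I$, for some $\tau_I\ge0$. With
$\tau_I^*=\max_{I\subseteq J\subseteq K}\tau_J$, iteration gives
$\Lambda_K(t)=\sum_{I\subseteq K}\xi_I(t\vee\tau_I^*)$. Put
$x_I=\xi_I(\tau\vee\tau_I^*)$. Then
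$x(J)=\Lambda_J(\tau\vee\tau_J^*)\le b_J$ for $J\subseteq K$, and $x(K)=m$.
Equality holds in \eqref{eq:minxi}, so $V_K(m)=P\ell_K(x)$.

Let $P\le1$. List the arcs $I\subseteq K$ with $v_I>\tau b_I$ in decreasing
order of the ratio $v_I/b_I$. Accept $I$, with mass $b_I$, unless some $J$ with
$I\subseteq J\subseteq K$ already contains accepted mass greater than $b_J$.
No $J$ ever contains more than $2b_J$.

Fix $t\ge\tau$ and stop after the arcs with ratio greater than $t$. Each of
them is accepted or lies in an overloaded arc. The maximal accepted or
overloaded arcs $J$ are disjoint, and each contains accepted mass at least
$b_J$. The recursion gives $\Lambda_K(t)\le\sum_Jb_J$. Hence, for every $t>0$,
$\Lambda_K(t\vee\tau)$ is at most the accepted mass with ratio greater than
$t$. Integration gives $V_K(m)\le\sum_{I\text{ accepted}}v_I$. Take $x_I=b_I/2$
on the accepted arcs. Since $x_I\le\xi_I(\tau)$, \eqref{eq:minxi} gives
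$x(K)\le m$.
\end{proof}

For an array on the whole grid, set
$\cC_P(v)=\sup_N\int_0^\infty\Lambda_\T(t)\,dt$. The lemma yields
\begin{equation}\label{eq:C}
 \cC_P(v)\approx\sup_{x\text{ feasible}}\sum_Iv_I(x_I/b_I)^{1/P}.
\end{equation}

\subsection{The nonlinear condition}

Let $\mu$ be a finite positive measure on $\D$, let $k$ be an array, and let
$0<R<\infty$. We wish to evaluate
\[
 A_N=\max_{x\text{ feasible}}\int_\D(Tx)^R\,d\mu,\qquad
 Tx(z)=\sum_{I\ni z}k_I(x_I/b_I)^{1/P}.
\]
Arcs with $\mu_I=0$ play no role and are deleted. For $0\le m\le b_I$ put
\[
 \begin{array}{lll}
 h_I(m)=k_I(m/b_I)^{1/P},&\quad y\oplus h=y+h,&\quad\text{if }R\le1,\\[1mm]
 h_I(m)=V_I(m)/\mu_I,&\quad y\oplus h=\max\{y,h\},&\quad\text{if }R>1,
 \end{array}
\]
where $V_I$ is formed with $v_J=k_J\mu_J$.

\emph{Upward pass.} For $t>0$ and $Z\ge0$, define
\begin{align}
 \Gamma_I(t,Z)&=\max_{0\le m\le b_I}
 \Bigl\{\bigl(Z^{1/R}\oplus h_I(m)\bigr)^R-\frac{tm}{\mu_I}\Bigr\},
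 \label{eq:Gamma}\\
 U_I(t,Z)&=\frac{\mu_I}{t}\bigl(\Gamma_I(t,Z)-Z\bigr)
 +\sum_{\hat J=I}\min\bigl\{b_J,\,U_J(t,\Gamma_I(t,Z))\bigr\}.\notag
\end{align}
Both functions are continuous. The function $\Gamma_I$ is nonincreasing in $t$
and nondecreasing in $Z$, while $\Gamma_I-Z$ is nonincreasing in $Z$. Since
$0\le\Gamma_I-Z\le h_I(b_I)^R$, we have $U_I\to0$ as $t\to\infty$.

\emph{Downward pass.} Start above the root with
$(t_{\hat\T},Z_{\hat\T})=(2^{-N},0)$, and set
\[
 t_I=\min\{t\ge t_{\hat I}:U_I(t,Z_{\hat I})\le b_I\},\qquad
 Z_I=\Gamma_I(t_I,Z_{\hat I}).
\]
One may read $t$ as a price per unit mass and $U_I$ as the demand of the
subtree below $I$. The price is raised just enough to respect the constraint at
$I$. Finally, put
\[
 E_N=\sum_I\mu_I(Z_I-Z_{\hat I}),\qquad \cE_{P,R}(k;\mu)=\sup_NE_N .
\]

\begin{theorem}\label{thm:tree}
For all $0<P,R<\infty$ and $s\ge0$ we have
$E_N\lesssim A_N\lesssim E_N+2^{-N}$, with constants depending only on $P$ and
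$R$. Consequently, on the whole grid,
\[
 \cE_{P,R}(k;\mu)\approx\sup_{x\text{ feasible}}\int_\D(Tx)^R\,d\mu .
\]
\end{theorem}

\begin{proof}
The last assertion follows from the first, because $A_N$ increases to the
displayed supremum. Put $Z(z)=\sum_{I\ni z}(Z_I-Z_{\hat I})=\max_{I\ni z}Z_I$,
so that $\int Z\,d\mu=E_N$.

\emph{Step 1: the prices.} Let $x_I^*=\mu_I(Z_I-Z_{\hat I})/t_I$. Induction
from the leaves gives
\[
 x^*(I)=U_I(t_I,Z_{\hat I})=\min\{b_I,U_I(t_{\hat I},Z_{\hat I})\}.
\]
Thus $x^*$ is feasible, and $x^*(I)=b_I$ whenever $t_I>t_{\hat I}$. Since
$\sum t_Ix_I^*=E_N$, every feasible $x$ satisfies
\begin{equation}\label{eq:price}
 \sum_It_Ix_I=2^{-N}x(\T)+\sum_J(t_J-t_{\hat J})x(J)\le2^{-N}+E_N .
\end{equation}

\emph{Step 2: the upper bound for $A_N$.} Let $x$ be feasible. If $R\le1$,
concavity of $y^R$, the inequality $Z_{\hat I}\le Z(z)$ for $I\ni z$, and
\eqref{eq:Gamma} give
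\begin{align*}
 Tx(z)^R&\le Z(z)+\sum_{I\ni z}
 \Bigl[\bigl(Z_{\hat I}^{1/R}+h_I(x_I)\bigr)^R-Z_{\hat I}\Bigr]\\
 &\le2Z(z)+\sum_{I\ni z}\frac{t_Ix_I}{\mu_I}.
\end{align*}
Integrate and use \eqref{eq:price}.

Let $R>1$. Put $T_I=\sum_{J\supseteq I}k_J(x_J/b_J)^{1/P}$ and $T_{\hat\T}=0$.
For $j\in\mathbb Z$, let $x_I^j\in[0,x_I]$ be the least number for which
$k_I(x_I^j/b_I)^{1/P}$ equals the length of
$[T_{\hat I},T_I]\cap[2^j,2^{j+1}]$. With at most two exceptions, these lengths
equal $0$ or $2^j$. Therefore $\sum_jx_I^j\lesssim x_I$.

The set $\{Tx>2^j\}$ is the disjoint union of the squares $S(K)$ over the
maximal arcs $K$ with $T_K>2^j$. Put $\delta=2^{-R-1}$, and call such a pair
$(j,K)$ \emph{heavy} if $\mu(S(K)\cap\{Tx>2^{j+1}\})\ge\delta\mu_K$. The finite
quantity $X=\sum_j2^{jR}\mu\{Tx>2^j\}$ is comparable to $\int(Tx)^Rd\mu$, and
\[
 X=2^R\sum_j2^{jR}\mu\{Tx>2^{j+1}\}
 \le\frac X2+2^R\sum_{(j,K)\text{ heavy}}2^{jR}\mu_K .
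\]
The array $x^j$ vanishes on the proper ancestors of $K$, and $Tx^j=2^j$ where
$Tx>2^{j+1}$. So a heavy pair satisfies
$\ell_K(x^j)=\int_{S(K)}Tx^j\,d\mu\ge\delta2^j\mu_K$. By
Lemma~\ref{lem:linear}(a) and \eqref{eq:Gamma},
\[
 (\delta2^j)^R\le h_K(x^j(K))^R\le Z_K+t_Kx^j(K)/\mu_K .
\]
The heavy pairs with $2Z_K\ge(\delta2^j)^R$ contribute at most
$\sum_j2^{jR}\mu\{2Z\ge(\delta2^j)^R\}\lesssim E_N$. The others satisfy
$2^{jR}\mu_K\lesssim\sum_{I\subseteq K}t_Ix_I^j$, so together they contribute
$\lesssim\sum_It_Ix_I$. Again \eqref{eq:price} applies.

\emph{Step 3: a greedy selection.} For $R\le1$, redefine $\cM_K=[0,b_K]$. In
both cases the maximum in \eqref{eq:Gamma} is attained on $\cM_I$. Indeed, for
$R>1$ the maximized expression is convex on each gap of $\cM_I$ and decreasing
to the right of $\max\cM_I$.

Fix a large integer $i_0$. An \emph{offer} is a pair $(K,m)$, where the
\emph{mass} $m$ is the largest point of a nonempty set
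$\cM_K\cap[2^{-i-1}b_K,2^{-i}b_K]$, $0\le i<i_0$. For a set of offers, let
$m_K$ be its largest mass at $K$, or $0$ if it has none, and put
\[
 Y(z)=\bigoplus_{K\ni z}h_K(m_K),\qquad \Phi=\int_\D Y^R\,d\mu .
\]
The \emph{gain} of an offer is the increase of $\Phi$ when it is added. It equals
\[
 \int_{S(K)}\bigl[(Y+(h_K(m)-h_K(m_K))_+)^R-Y^R\bigr]d\mu
 \quad\text{or}\quad\int_{S(K)}(h_K(m)^R-Y^R)_+\,d\mu ,
\]
according as $R\le1$ or $R>1$. In both cases the gain cannot increase when the
set grows.

The \emph{load} of $J$ is the total mass of the selected offers at subarcs of
$J$. Call $K$ \emph{closed} if some $J\supseteq K$ has load greater than $b_J$.
Starting from the empty set, repeatedly select an unselected offer at a
nonclosed arc, with the largest ratio of gain to mass, until none remains. The
successive ratios are nonincreasing, and no load exceeds $2b_J$. Let $\omega_K$
be the ratio at the step that closes $K$, and $\omega_K=0$ if $K$ is never
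closed. From now on $m_K$, $Y$ and $\Phi$ refer to the final set. We claim that
\begin{enumerate}
\item[(i)] every offer $(K,m)$ has final gain at most $\omega_Km$;
\item[(ii)] $\sum_K\omega_Kx_K\le\Phi$ for every feasible $x$;
\item[(iii)] $\Phi\lesssim A_N$.
\end{enumerate}

A selected offer has final gain zero, and an unselected one was available at
the step that closed its arc. This proves (i).

For (ii), the arcs with $\omega_K>\tau$ lie in the maximal arcs $J$ overloaded
by the steps of ratio greater than $\tau$. Hence
$\sum_{\omega_K>\tau}x_K\le\sum_Jb_J$, which is at most the mass selected in
those steps. Integrating in $\tau$ gives the sum of all the gains, which is
$\Phi$.

For $R\le1$, (iii) holds because $Y=T((m_K)_K)$ and $(m_K/2)_K$ is feasible.
For $R>1$, choose $x^K$ by Lemma~\ref{lem:linear}(b) with $m=m_K$. Start with
$x=0$ and visit the arcs in order of generation. At $K$, replace $x$ by $x^K$
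on all subarcs of $K$ if $\ell_K(x^K)>\ell_K(x)$. Later replacements cannot
decrease $\ell_K(x)$. Thus the final array satisfies
\[
 h_K(m_K)\lesssim\frac{\ell_K(x)}{\mu_K}\le\frac1{\mu_K}\int_{S(K)}Tx\,d\mu
 \qquad\text{for all }K .
\]
On the subarcs of $J$, the entries of $x$ come from arrays $x^K$ with
$K\subseteq J$ and from at most one $x^K$ with $K\supsetneq J$. Hence
$x(J)\le2b_J+b_J$, and $x/3$ is feasible. The dyadic maximal theorem in
$L^R(\mu)$ now proves (iii).

\emph{Step 4: the upper bound for $E_N$.} Let $y_K$ be the least number with
$\mu(S(K)\cap\{Y\le y_K\})\ge\mu_K/2$, and let $y^*(z)=\max_{K\ni z}y_K$. Then
$\mu\{y^*>\lambda\}\le2\mu\{Y>\lambda\}$, so $\int(y^*)^Rd\mu\le2\Phi$.

Put $e_K=0$ if $R>1$, and $e_K=(y_K+h_K(m_K))^R-y_K^R$ if $R\le1$. In the
latter case $y_K\ge\sum_{J\supsetneq K}h_J(m_J)$, so concavity and telescoping
give $\sum_{K\ni z}e_K\le Y(z)^R$. In both cases $\sum_K\mu_Ke_K\le\Phi$. Put
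also $\eta_K=h_K(2^{-i_0}b_K)^R$.

Let $m\in\cM_K$. If $m<2^{-i_0}b_K$, then
$(y_K\oplus h_K(m))^R\le y_K^R+\eta_K$. Otherwise there is an offer $(K,m')$
with $m\le m'\le2m$. Restrict its gain integral to $\{Y\le y_K\}$. For $R\le1$,
use also that $h\mapsto(y_K+h)^R-y_K^R$ is subadditive. By (i),
\[
 \frac{\mu_K}2\Bigl[(y_K\oplus h_K(m))^R-y_K^R-e_K\Bigr]\le2\omega_Km .
\]
Hence $\Gamma_K(t,y_K^R)\le y_K^R+e_K+\eta_K$ for $t\ge4\omega_K$. By the
monotonicity properties of $\Gamma_K$,
\[
 Z_K\le\max\{Z_{\hat K},y_K^R\}+e_K+\eta_K\qquad\text{if }t_K\ge4\omega_K .
\]
For fixed $z$, the intervals $(Z_{\hat K},Z_K]$ with $K\ni z$ are disjoint. So
those with $t_K\ge4\omega_K$ have total length at most
$y^*(z)^R+\sum_{K\ni z}(e_K+\eta_K)$. For the remaining arcs,
$\mu_K(Z_K-Z_{\hat K})=t_Kx_K^*\le4\omega_Kx_K^*$, and (ii) applies. Altogether,
\[
 E_N\le7\Phi+\sum_K\mu_K\eta_K .
\]
Use (iii) and let $i_0\to\infty$.
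\end{proof}

\section{Embeddings into Lebesgue spaces}\label{sec:embedding}

Let $\mu$ be a finite positive measure on $\D$, let $0<r<\infty$, and write
$\|\cdot\|_r$ for the quasi-norm of $L^r(\mu)$. Regard a dyadic arc $I$ as a
real interval, and let $G_I(\theta)=\mu\{z\in S(I):\theta(z)\le\theta\}$ for
$\theta\in I$. Define
\begin{equation}\label{eq:beta}
 \beta_I=\beta_I(\mu)=\frac1{|I|\mu_I}\,
 \inf_{\deg\varpi\le L}\int_I|G_I(\theta)-\varpi(\theta)|\,d\theta ,
\end{equation}
where $\varpi$ runs over real polynomials. Put $\beta_I=0$ if $\mu_I=0$. Then
$0\le\beta_I\le1$. For an array $a$, set
\[
 \sS a(z)=\Bigl(\sum_{I\ni z}a_I^2\Bigr)^{1/2},\qquad
 \sB a(z)=\sum_{I\ni z}\beta_Ia_I .
\]
Let $\one_n$ be the indicator of the generations $n,n+1,\dots$. Our criterion is
\begin{equation}\label{eq:N}
 \cN_n(\mu)=\sum_{\cT^0,\cT^1}\Bigl[
 \cE_{p/2,r/2}\bigl(|I|^{-2\gamma}\one_n;\mu\bigr)
 +\cE_{p,r}\bigl(\beta_I|I|^{-\gamma}\one_n;\mu\bigr)\Bigr].
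\end{equation}
For an infinite measure we set $\cN_n(\mu)=\infty$. By Theorem~\ref{thm:tree}
and \eqref{eq:ax},
\begin{equation}\label{eq:model}
 \cN_n(\mu)\approx\sup\bigl\{\|\sS a\|_r^r+\|\sB a\|_r^r:
 \|a\|\le1,\ a\text{ starts at }n\bigr\},
\end{equation}
where $a$ ranges over arrays on either grid. By monotone convergence, finitely
supported arrays suffice. The indicator of the root shows that
$\mu(\D)\lesssim\cN_0(\mu)$.

\subsection{Atoms and a martingale estimate}

An \emph{$I$-atom} is a real Lipschitz function $\psi$ on $\T$ that vanishes
outside the open interval underlying $I$, satisfies $|\psi'|\le1/|I|$, and is
orthogonal on $I$ to the polynomials of degree less than $L$. In particular
$|\psi|\le1$. We write $\psi(z)$ for $\psi(\theta(z))$, and
$\langle\psi\rangle_I=\mu_I^{-1}\int_{S(I)}\psi\,d\mu$, with the value $0$ if
$\mu_I=0$. Put
\[
 f_\psi(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,\psi(\theta)\,d\theta,
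 \qquad \zeta=e^{2\pi i\theta}.
\]
Fix $0<\varepsilon<1$ with $p\varepsilon+d>\max\{1,s\}$. Then
Lemma~\ref{lem:diag} applies to $H=H_{\varepsilon,L+1}$.

\begin{lemma}\label{lem:atoms}
The maximum of $\langle\psi\rangle_I$ over all $I$-atoms is $\beta_I$. Every
$I$-atom satisfies $f_\psi(0)=0$ and, for $z\in Q(J)$,
\[
 |J||f_\psi'(z)|+\bigl|\operatorname{Re}f_\psi(z)-\psi(z)\one_{S(I)}(z)\bigr|
 \lesssim\kappa_{\varepsilon,L+1}(I,J).
\]
\end{lemma}

\begin{proof}
Fubini's theorem gives $\int_{S(I)}\psi\,d\mu=-\int_I\psi'G_I\,d\theta$. The
derivatives of $I$-atoms are exactly the real functions on $I$ that are bounded
by $1/|I|$ and orthogonal to the polynomials of degree at most $L$. The first
assertion is therefore the duality between $L^1(I)$ modulo these polynomials
and their annihilator in $L^\infty(I)$. Also $f_\psi(0)=\int\psi=0$.

Suppose $\Delta(I,J)\ge4|I|$. Then $z\notin S(I)$, and
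$|\zeta-z|\gtrsim\Delta(I,J)$ for $\theta\in I$. The $L$th derivatives in
$\theta$ of $2|J|\zeta(\zeta-z)^{-2}$ and of the Poisson kernel are
$O(|J|\Delta(I,J)^{-L-2})$ on $I$. Subtracting their Taylor polynomials of
degree $L-1$ bounds the left side by $C|J||I|^{L+1}\Delta(I,J)^{-L-2}$, which
suffices.

Suppose $\Delta(I,J)<4|I|$. We have
$|\psi(\theta)-\psi(z)|\lesssim(|\zeta-z|/|I|)^\varepsilon$, and hence
\[
 |J||f_\psi'(z)|+|\operatorname{Re}f_\psi(z)-\psi(z)|
 \lesssim\frac{|J|}{|I|^\varepsilon}\int_\T\frac{d\theta}{|\zeta-z|^{2-\varepsilon}}
 \lesssim\Bigl(\frac{|J|}{|I|}\Bigr)^\varepsilon .
\]
If $\psi(z)\ne0$ but $z\notin S(I)$, then $|J|>|I|$, so $|\psi(z)|$ obeys the
same bound.
\end{proof}

\begin{lemma}\label{lem:martingale}
Let $a$ be finitely supported, and let $\psi_I$ be an $I$-atom for each $I$. Then
\[
 \Bigl\|\sum_Ia_I\bigl(\psi_I-\langle\psi_I\rangle_I\bigr)\one_{S(I)}\Bigr\|_r
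 \lesssim\|\sS a\|_r .
\]
\end{lemma}

\begin{proof}
Normalize $\mu(\D)=1$. Let $\mathbb E_n$ be conditional expectation onto the
$\sigma$-algebra generated by the squares of generation $n$ and the Borel
subsets of $\{|z|<1-2^{-n}\}$. These $\sigma$-algebras increase with $n$. Put
\[
 X_j=\sum_{|I|=2^{-j}}a_I\psi_I\one_{S(I)},\qquad
 \alpha_j=\sum_{|I|=2^{-j}}a_I\one_{S(I)} .
\]
The Lipschitz bound gives $|X_j-\mathbb E_nX_j|\le2^{j-n}\alpha_j$ for
$n\ge j$. Thus the sum in the lemma equals
\[
 \sum_j(X_j-\mathbb E_jX_j)=\sum_{m\ge0}\sum_jD_{j,m},\qquad
 D_{j,m}=(\mathbb E_{j+m+1}-\mathbb E_{j+m})X_j .
\]
For fixed $m$, the $D_{j,m}$ are martingale differences with
$|D_{j,m}|\le2^{1-m}\alpha_j$, and $\mathbb E_{j+m}\alpha_j^2=\alpha_j^2$.
Burkholder's inequality \cite[Theorem~21.1]{Burkholder}, valid for every
$0<r<\infty$, states that
\[
 \Bigl\|\sum_jD_{j,m}\Bigr\|_r\lesssim
 \Bigl\|\Bigl(\sum_j\mathbb E_{j+m}D_{j,m}^2\Bigr)^{1/2}\Bigr\|_r
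 +\Bigl\|\sup_j|D_{j,m}|\Bigr\|_r .
\]
The right side is $\lesssim2^{-m}\|\sS a\|_r$. Now sum over $m$, using the
subadditivity of $\|\cdot\|_r^{\min\{1,r\}}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Every analytic function $f$ on $\D$ satisfies
\[
 \|f\|_r\lesssim|f(0)|\,\mu(\D)^{1/r}
 +\sum_{\cT^0,\cT^1}\bigl(\|\sS a(f)\|_r+\|\sB a(f)\|_r\bigr).
\]
\end{proposition}

\begin{proof}
Write $a_I=a_I(f)$ and $\tilde f(\theta+iy)=f(e^{2\pi i(\theta+iy)})$ for
$y>0$. By Cauchy's estimates, $|\tilde f^{(l)}(\theta+iy)|\lesssim a_I|I|^{-l}$
when $\theta\in I$, $|I|/2\le y\le|I|$ and $1\le l\le L+2$. Put
\[
 \Pi(\theta,y)=\sum_{l=0}^L\frac{(-iy)^l}{l!}\tilde f^{(l)}(\theta+iy),\qquad
 \Psi_j(\theta)=-\frac i{L!}\int_{2^{-j-1}}^{2^{-j}}(-iy)^L
 \tilde f'(\theta+iy)\,dy .
\]
The derivative of $\Pi$ in $y$ telescopes to
$i(-iy)^L\tilde f^{(L+1)}(\theta+iy)/L!$. Hence
\[
 \Pi(\theta,2^{-j-1})-\Pi(\theta,2^{-j})=\Psi_j^{(L)}(\theta).
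\]
On an arc $I$ of generation $j$ we have $|\Psi_j^{(l)}|\lesssim a_I|I|^{L-l}$
for $0\le l\le L+1$. If $I(z)$ has generation $n$, then
$|f(z)-\Pi(\theta(z),2^{-n-1})|\lesssim a_{I(z)}$ and
$|\Pi(\theta(z),1)-f(0)|\lesssim a_\T$. Therefore
\begin{equation}\label{eq:expansion}
 f(z)=f(0)+\sum_{j=0}^n\Psi_j^{(L)}(\theta(z))+O(\sS a(z)).
\end{equation}

Choose a smooth real $1$-periodic function $\chi$ that equals $0$ near $0$ and
$1$ near $\pm1/3$. Put $\chi_j^0(\theta)=\chi(2^j\theta)$ and
$\chi_j^1=1-\chi_j^0$. Since $2^j/3\equiv\pm1/3\pmod1$, the function
$\chi_j^e$ vanishes near the endpoints of the arcs of generation $j$ in
$\cT^e$, for $e=0,1$. On such an arc $I$, the function
$(\chi_j^e\Psi_j)^{(L)}$ vanishes near the endpoints and has derivative
$O(a_I/|I|)$. Integration by parts shows that it is orthogonal to the
polynomials of degree less than $L$. It therefore equals
$Ca_I(\psi_I+i\tilde\psi_I)$ on $I$, for two $I$-atoms and a fixed constant $C$.

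The sum in \eqref{eq:expansion} is thus
$C\sum_{\cT^0,\cT^1}\sum_{I\ni z}a_I(\psi_I+i\tilde\psi_I)(z)$. The negative of
an atom is an atom, so the means of $\psi_I$ and $\tilde\psi_I$ are at most
$\beta_I$ in modulus. Apply Lemma~\ref{lem:martingale} to the generations up to
$N$. This proves the estimate with the left side restricted to
$\{|z|<1-2^{-N-1}\}$. Let $N\to\infty$.
\end{proof}

\subsection{The embedding theorem}

A \emph{null sequence} is a sequence in the unit ball of $F(p,q,s)$ that tends
to zero locally uniformly.

\begin{theorem}\label{thm:embedding}
Let $(p,q,s)$ be admissible and let $0<r<\infty$.

\textup{(a)} For a positive Borel measure $\mu$ on $\D$, the embedding
\eqref{eq:emb} is bounded if and only if $\cN_0(\mu)<\infty$. Moreover,
$\|\operatorname{id}\|^r\approx\cN_0(\mu)$.

\textup{(b)} If $(\mu_w)$ is a family of measures with
$\sup_w\cN_0(\mu_w)<\infty$, then
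\[
 \sup_{(f_j)\text{ null}}\ \limsup_{j\to\infty}\ \sup_w\int_\D|f_j|^r\,d\mu_w
 \approx\lim_{n\to\infty}\sup_w\cN_n(\mu_w).
\]
\end{theorem}

\begin{proof}
Testing on constants lets us assume that the measures are finite. The upper
bound in (a) follows from Proposition~\ref{prop:upper}, \eqref{eq:sampling} and
\eqref{eq:model}.

Conversely, let $a$ be finitely supported with $\|a\|\le1$. Khintchine's
inequality and Lemma~\ref{lem:kernels} give signs for which
\begin{equation}\label{eq:lowerS}
 \|\sS a\|_r\lesssim\Bigl\|\sum_I\pm a_Ig_{I,L+1}\Bigr\|_r .
\end{equation}
By monotone convergence, $\|\sS a\|_r\lesssim\|\operatorname{id}\|\,\|a\|$ for
all arrays.

Next choose atoms with $\langle\psi_I\rangle_I=\beta_I$, and put
$f_a=\sum_Ia_If_{\psi_I}$. By Lemma~\ref{lem:atoms}, $f_a(0)=0$ and, for
$z\in Q(J)$,
\begin{equation}\label{eq:fa}
 |J||f_a'(z)|+\Bigl|\operatorname{Re}f_a(z)-\sum_{I\ni z}a_I\psi_I(z)\Bigr|
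 \lesssim(Ha)_J\le\sS(Ha)(z).
\end{equation}
Thus $\|f_a\|_{F(p,q,s)}\lesssim\|Ha\|\lesssim1$, and
Lemma~\ref{lem:martingale} gives
\begin{equation}\label{eq:lowerB}
 \|\sB a\|_r\lesssim\|f_a\|_r+\|\sS(Ha)\|_r+\|\sS a\|_r .
\end{equation}
Each term on the right is $\lesssim\|\operatorname{id}\|$. Now \eqref{eq:model}
completes the proof of (a).

In (b), denote the left side by $e$. The masses $\mu_w(\D)$ are bounded. Given
a null sequence, split $a(f_j)$ into its generations below $n$ and the rest.
The first part has finitely many entries, each tending to zero. Hence its
images under $\sS$ and $\sB$ tend to zero uniformly in $z$ and $w$.
Proposition~\ref{prop:upper} and \eqref{eq:model} give
$e\lesssim\sup_w\cN_n(\mu_w)$ for every $n$.

For the reverse bound, let $\Sigma_n$ be the supremum of
$\int(\sS a)^rd\mu_w$ over $w$ and over the arrays with $\|a\|\le1$ that start
at $n$. Apply \eqref{eq:lowerS} to nearly extremal finitely supported arrays.
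By Lemma~\ref{lem:kernels}, the resulting functions are a fixed multiple of a
null sequence. Hence $\lim_n\Sigma_n\lesssim e$.

Now take any indices $w_n$ and any finitely supported arrays $a^n$ that start
at $n$, with $\|a^n\|\le1$. By Lemma~\ref{lem:diag}, $\|Ha^n\|\lesssim1$ and
each entry of $Ha^n$ tends to zero. The splitting used above gives
\[
 \limsup_n\int_\D\bigl(\sS(Ha^n)\bigr)^r\,d\mu_{w_n}
 \lesssim\lim_n\Sigma_n\lesssim e .
\]
By \eqref{eq:fa}, the functions $f_{a^n}$, formed with $\mu_{w_n}$, are also a
fixed multiple of a null sequence. Therefore \eqref{eq:lowerB} gives
$\limsup_n\int(\sB a^n)^rd\mu_{w_n}\lesssim e$. Another application of
\eqref{eq:model} proves (b).
\end{proof}

\section{Operators between $F(p,q,s)$ spaces}\label{sec:operators}

Let $X=F(p,q,s)$ and $Y=F(r,q_2,s_2)$, with both triples admissible. Let $u$ be
analytic on $\D$, let $\varphi$ be an analytic self-map of $\D$, and put
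$Wf=u\,(f\circ\varphi)$. For $w\in\D$ let
$d\lambda_w=(1-|z|^2)^{q_2}(1-|\sigma_w(z)|^2)^{s_2}dA$, and define
\[
 \mu_w(E)=|u(0)|^r\one_E(\varphi(0))+\int_{\varphi^{-1}(E)}|u'|^r\,d\lambda_w,
 \qquad
 \nu_w(E)=\int_{\varphi^{-1}(E)}|u\varphi'|^r\,d\lambda_w .
\]
On $\cT^0$ put $v_{w,I}=|I|^{-r(\gamma+1)}\nu_w(Q(I))$, and set
\[
 \mathcal K_n=\sup_{w\in\D}\bigl[\cN_n(\mu_w)+\cC_{p/r}(v_w\one_n)\bigr].
\]
Here $\cN_n$ and $\cC_{p/r}$ are formed with the source parameters, and
$\cC_{p/r}$ is infinite if an entry is infinite.

\begin{theorem}\label{thm:operator}
For every pair of admissible triples, the operator $W:X\to Y$ is bounded if and
only if $\mathcal K_0<\infty$. In that case
\[
 \|W\|^r\approx\mathcal K_0,\qquad
 \|W\|_e^r\approx\lim_{n\to\infty}\mathcal K_n .
\]
In particular, a bounded $W$ is compact exactly when $\mathcal K_n\to0$. The
constants do not depend on $u$ or $\varphi$.
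\end{theorem}

\begin{proof}
Put $\Theta_0(f)=\sup_w\int|f|^rd\mu_w$ and
$\Theta_1(f)=\sup_w\int|f'|^rd\nu_w$. The product rule gives
\begin{equation}\label{eq:product}
 \|Wf\|_Y^r\lesssim\Theta_0(f)+\Theta_1(f),\qquad
 \Theta_0(f)\lesssim\|Wf\|_Y^r+\Theta_1(f).
\end{equation}
Let $C_n=\sup_w\cC_{p/r}(v_w\one_n)$ and
$\Omega(a)=\sup_w\sum_Iv_{w,I}(|I|^\gamma a_I)^r$. By \eqref{eq:C} and
\eqref{eq:ax}, $C_n$ is comparable to the supremum of $\Omega(a)$ over the
arrays with $\|a\|\le1$ that start at $n$. Also
\begin{equation}\label{eq:Theta1}
 \Theta_1(f)\le\Omega(a(f))\lesssim C_0\|f\|_X^r .
\end{equation}
Together with \eqref{eq:product} and Theorem~\ref{thm:embedding}(a), this gives
$\|W\|^r\lesssim\mathcal K_0$.

For the converse we separate the two terms as in \cite[Lemma~2.6]{SL}. On
$Q(I)$ we have $|g_{I,M}|\approx1$ and
$g_{I,M}'/g_{I,M}=M\overline{z_I}/(1-\overline{z_I}z)$, where the last fraction
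has modulus $\approx1/|I|$. Subtracting these identities for two consecutive
values of $M$ gives, for all $c_0,c_1\in\mathbb C$,
\[
 \frac{|c_1|}{|I|}\lesssim\sum_{M=L+1}^{L+2}|c_0g_{I,M}+c_1g_{I,M}'|
 \qquad\text{on }Q(I).
\]
Use this at the point $\varphi(z)$, with $c_0=u'(z)$ and
$c_1=u(z)\varphi'(z)$. For finitely supported $a$, apply Khintchine's
inequality to $(W\sum_I\pm a_Ig_{I,M})'(z)$, keep only the term
$I=I(\varphi(z))$, and integrate against $\lambda_w$. The result is
\begin{equation}\label{eq:separation}
 \Omega(a)\lesssim\max_{M\in\{L+1,L+2\}}\ \max_{\pm}\
 \Bigl\|W\Bigl(\sum_I\pm a_Ig_{I,M}\Bigr)\Bigr\|_Y^r .
\end{equation}
If $W$ is bounded, Lemma~\ref{lem:kernels} now gives $C_0\lesssim\|W\|^r$. By
\eqref{eq:product} and \eqref{eq:Theta1},
$\Theta_0(f)\lesssim\|W\|^r\|f\|_X^r$. Theorem~\ref{thm:embedding}(a) yields
$\mathcal K_0\lesssim\|W\|^r$.

Assume that $W$ is bounded. Let $e_W$, $e_0$ and $e_1$ be the suprema, over all
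null sequences, of the upper limits of $\|Wf_j\|_Y^r$, $\Theta_0(f_j)$ and
$\Theta_1(f_j)$. We use two facts from \cite[Lemmas~2.2--2.3]{SL}.
\begin{itemize}
\item For $\rho<1$, the dilation $f\mapsto f(\rho\,\cdot)$ is a compact
contraction on $X$. As $\rho\to1$, $f-f(\rho\,\cdot)\to0$ locally uniformly,
uniformly over the unit ball.
\item If $\|f_j\|_X\le1$ and $Wf_j\to0$ locally uniformly, then
$\limsup_j\|Wf_j\|_Y\lesssim\|W\|_e$.
\end{itemize}
The second fact gives $e_W\lesssim\|W\|_e^r$. By the first, for $\rho_j\to1$
there are $f_j$ in the unit ball with
$\|W(f_j-f_j(\rho_j\,\cdot))\|_Y\ge\|W\|_e/2$, and these differences are a
fixed multiple of a null sequence. Hence $e_W\approx\|W\|_e^r$.

For a null sequence, the part of $a(f_j)$ in generations below $n$ tends to
zero in quasi-norm. So \eqref{eq:Theta1} gives $e_1\lesssim\lim_nC_n$.
Applying \eqref{eq:separation} and Lemma~\ref{lem:kernels} to nearly extremal
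arrays that start at $n$ gives $\lim_nC_n\lesssim e_W$. By \eqref{eq:product},
$e_W\lesssim e_0+e_1$ and $e_0\lesssim e_W+e_1$. Thus
$e_W\approx e_0+\lim_nC_n$. Finally,
$e_0\approx\lim_n\sup_w\cN_n(\mu_w)$ by Theorem~\ref{thm:embedding}(b).
\end{proof}

The choice $\varphi(z)=z$ describes the multipliers from $X$ to $Y$. Several
other norms are suprema of integrals $\int|f|^rd\mu$, so
Theorem~\ref{thm:embedding}(a) applies to them directly.

\begin{corollary}
Let $X$ and $Y$ be as above, and allow both sides below to be infinite.
\begin{enumerate}
\item The $r$th power of the norm of the Volterra operator
$f\mapsto\int_0^zfg'$ from $X$ to $Y$ is comparable to
$\sup_w\cN_0(|g'|^r\lambda_w)$.
\item For $\tau\ge0$, the best constant $C$ in
$\sup_I|I|^{-\tau}\int_{S(I)}|f|^rd\mu\le C\|f\|_X^r$ is comparable to
$\sup_I|I|^{-\tau}\cN_0(\mu|_{S(I)})$.
\item $\|W\|_{X\to H^r}^r\approx\sup_{\rho<1}\cN_0(\mu^\rho)$, where $\mu^\rho$
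is the image of $|u(\rho e^{2\pi i\theta})|^rd\theta$ under
$\theta\mapsto\varphi(\rho e^{2\pi i\theta})$.
\end{enumerate}
\end{corollary}

\section{Forms of the criterion in particular parameter ranges}\label{sec:forms}

In this section $\mu$ is finite and $\|\operatorname{id}\|$ is the norm of
\eqref{eq:emb}. Each formula may be substituted for $\cN_0$ in
Section~\ref{sec:operators}.

\begin{corollary}\label{cor:Bloch}
Let $0<r<\infty$, and define $\beta_I$ by \eqref{eq:beta} with $L=1$. Then
\[
 \|\operatorname{id}\|_{\mathcal B\to L^r(\mu)}^r\approx
 \int_\D\Bigl(\sqrt{\log\frac e{1-|z|}}
 +\sum_{\cT^0,\cT^1}\sum_{I\ni z}\beta_I\Bigr)^r\,d\mu(z).
\]
\end{corollary}

\begin{proof}
For $\mathcal B=F(2,0,2)$ we have $d=s=2$. Thus $L=1$ is allowed, and
$\|a\|\approx\sup_Ia_I$. Up to constants, the supremum in \eqref{eq:model} is
attained at $a\equiv1$. The number of arcs $I\ni z$ is comparable to
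$\log(e/(1-|z|))$.
\end{proof}

Since $0\le\beta_I\le1$, the integral lies between the logarithmic moments of
orders $r/2$ and $r$ considered in \cite{GPPR}. Both extremes occur. For arc
length on a circle $|z|=\rho$, all $\beta_I$ vanish. For a point mass at $z$,
in each generation one of the two grids has an arc containing $\theta(z)$ at
distance at least $|I|/6$ from its endpoints. For such an arc,
$\beta_I\gtrsim1$ whenever $I\ni z$.

\begin{corollary}\label{cor:Dirichlet}
Let $s=0$ and $0<r<p$. With $1/0=\infty$, put
\[
 \mathcal W(z)=\sum_{\cT^0,\cT^1}\Bigl(
 \Bigl\|\Bigl(\frac{\mu_I}{|I|^d}\Bigr)_{I\ni z}\Bigr\|_{\ell^{2/(p-2)_+}}
 +\Bigl\|\Bigl(\frac{\beta_I^p\mu_I}{|I|^d}\Bigr)_{I\ni z}
 \Bigr\|_{\ell^{1/(p-1)_+}}\Bigr).
\]
Then $\|\operatorname{id}\|^p\approx\|\mathcal W\|_{L^{r/(p-r)}(\mu)}$.
\end{corollary}

\begin{proof}
The argument is a tree version of the Wolff-potential estimates in \cite{COV}.
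Here $x$ is feasible exactly when $\sum_Ix_I\le1$. On a finite tree, let $R<P$
and put
\[
 \mathcal V(z)=\|(k_I^P\mu_I)_{I\ni z}\|_{\ell^{1/(P-1)_+}},\qquad
 \Xi=\int_\D\mathcal V^{R/(P-R)}\,d\mu .
\]
By \eqref{eq:N} and Theorem~\ref{thm:tree}, it suffices to show that
$A_N\approx\Xi^{1-R/P}$.

Let $d\nu=d\mu/\mathcal V$ on $\{\mathcal V>0\}$. Outside this set $Tx=0$
almost everywhere. We claim that $\int(Tx)^Pd\nu\le\sum_Ix_I$. For $P\le1$ this
follows from subadditivity and $k_I^P\nu(S(I))\le1$. For $P>1$ put
$c_I=k_I^{P'}\mu_I^{P'-1}$, so that $\sum_{I\ni z}c_I=\mathcal V(z)^{P'-1}$.
For $g\ge0$, H\"older's inequality gives
\[
 \sum_I\Bigl(k_I\int_{S(I)}g\,d\nu\Bigr)^{P'}
 \le\sum_Ic_I\int_{S(I)}(g/\mathcal V)^{P'}d\mu=\int g^{P'}d\nu ,
\]
which is dual to the claim. H\"older's inequality now yields
$A_N\le\Xi^{1-R/P}$.

For the converse it suffices, by homogeneity, to find $x$ with
$\sum_Ix_I\lesssim\Xi$ and $Tx\gtrsim\mathcal V^{1/(P-R)}$. If $P\le1$, then for
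each $j\in\mathbb Z$ add the mass $2^{jR/(P-R)}\mu_I$ to every maximal arc with
$k_I^P\mu_I>2^j$. The total mass is comparable to $\Xi$, and
$Tx\ge2^{j/(P-R)}$ on $\{\mathcal V>2^j\}$.

If $P>1$, put $\lambda=(P-1)/(P-R)$ and $w_I=\sum_{J\supseteq I}c_J$. Let
$x_I=0$ if $c_I=0$, and otherwise define $x_I$ by
$k_Ix_I^{1/P}=w_I^\lambda-w_{\hat I}^\lambda\approx c_Iw_I^{\lambda-1}$. Then
$Tx=\mathcal V^{1/(P-R)}$. Since $P(\lambda-1)=\lambda R-1$,
\[
 x_I\approx\mu_Ic_Iw_I^{\lambda R-1}
 \approx\mu_I\bigl(w_I^{\lambda R}-w_{\hat I}^{\lambda R}\bigr),
\]
and the last terms sum to $\Xi$.
\end{proof}

In the following ranges neither the numbers $\beta_I$ nor the second grid are
needed.

\begin{corollary}\label{cor:ranges}
All arrays below are taken on $\cT^0$.
\begin{enumerate}
\item If $p>1$ and $q+s<p-1$, then
$\|\operatorname{id}\|^r\approx\cE_{p,r}(|I|^{-\gamma};\mu)$. In particular,
$\|\operatorname{id}\|_{Q_s\to L^r(\mu)}^r\approx\cE_{2,r}(1;\mu)$ for $0<s<1$.
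\item If $d>\max\{1,s\}$, then
$\|\operatorname{id}\|^r\approx\cC_{p/r}\bigl(|I|^{-r\gamma}\mu(Q(I))\bigr)$.
\item If $q+2>p$ and $r>p$, then
$\|\operatorname{id}\|^r\approx\cC_{p/r}\bigl(|I|^{-r\gamma}\mu(S(I))\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\mathsf Aa(z)=\sum_{I\ni z}a_I$. Integration along a radius gives
$|f|\lesssim|f(0)|+\mathsf Aa(f)$, and $|f(0)|$ can be added to the root entry.
With \eqref{eq:sampling} and \eqref{eq:lowerS}, this shows that
\[
 \sup_{\|a\|\le1}\|\sS a\|_r\lesssim\|\operatorname{id}\|
 \lesssim\sup_{\|a\|\le1}\|\mathsf Aa\|_r .
\]

In (1) we have $d<1$, so Lemma~\ref{lem:kernels} allows $M=1$. The function
$\operatorname{Re}g_{I,1}$ is positive on $\D$ and $\gtrsim1$ on $S(I)$. Hence
$\mathsf Aa\lesssim\operatorname{Re}\sum_Ia_Ig_{I,1}$, and the upper bound above
is sharp. Apply Theorem~\ref{thm:tree}.

In (2), Lemma~\ref{lem:diag} allows $\varepsilon=0$. We have
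$\mathsf Aa(z)\lesssim(H_{0,L+1}a)_{I(z)}$ and $a_{I(z)}\le\sS a(z)$. Thus
$\|\operatorname{id}\|^r\approx\sup_{\|a\|\le1}\sum_Ia_I^r\mu(Q(I))$, and
\eqref{eq:C} applies.

In (3) we have $\gamma>0$, and we use Hedberg's splitting \cite{Hedberg}. Put
$w_I=|I|^{-\gamma}$ and $v_I=w_I^r\mu_I$, and write $a$ as in \eqref{eq:ax}.
For fixed $z$ let $\lambda^r=\max_{I\ni z}w_I^rx_I/b_I$. Then
$a_I\le\min\{w_I,\lambda^{r/p}w_I^{1-r/p}\}$ for $I\ni z$. Summing geometric
series over $w_I\le\lambda$ and over $w_I>\lambda$ gives
$\mathsf Aa(z)\lesssim\lambda$. Hence
$\|\mathsf Aa\|_r^r\lesssim\sum_Iv_Ix_I/b_I\lesssim\cC_1(v)$. The recursion is
the same for all $P\le1$, so $\cC_1=\cC_{p/r}$.

Conversely, take $x$ from Lemma~\ref{lem:linear}(b) with $K=\T$ and
$m=\max\cM_\T$, so that $x_I\in\{0,b_I/2\}$. The nonzero $a_I$ with $I\ni z$
grow geometrically. Therefore $\sS a(z)^r\gtrsim\sum_{I\ni z}a_I^r$, and
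$\|\sS a\|_r^r\gtrsim\ell_\T(x)\gtrsim\int_0^\infty\Lambda_\T(t)\,dt$. Take the
supremum over the depth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} N.~Arcozzi, R.~Rochberg and E.~Sawyer, \emph{Carleson measures
for analytic Besov spaces}, Rev. Mat. Iberoam. \textbf{18} (2002), 443--510.

\bibitem{Burkholder} D.~L. Burkholder, \emph{Distribution function inequalities
for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CJL1} W.~Cao, Z.~Jiang and S.~Li, \emph{Carleson measures, Volterra
integral operators and multipliers for $Q_K$ spaces}, arXiv:2608.20205.

\bibitem{CJL2} W.~Cao, Z.~Jiang and S.~Li, \emph{Weighted composition operators
between $Q_p$ spaces: boundedness and compactness}, arXiv:2611.20096.

\bibitem{COV} C.~Cascante, J.~M. Ortega and I.~E. Verbitsky, \emph{On
$L^p$--$L^q$ trace inequalities}, J. London Math. Soc. (2) \textbf{74} (2006),
497--511.

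\bibitem{FNW} M.~L. Fisher, G.~L. Nemhauser and L.~A. Wolsey, \emph{An analysis
of approximations for maximizing submodular set functions II}, Math.
Programming Stud. \textbf{8} (1978), 73--87.

\bibitem{FJ} M.~Frazier and B.~Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990),
34--170.

\bibitem{GPPR} D.~Girela, J.~\'A. Pel\'aez, F.~P\'erez-Gonz\'alez and
J.~R\"atty\"a, \emph{Carleson measures for the Bloch space}, Integral Equations
Operator Theory \textbf{61} (2008), 511--547.

\bibitem{Hedberg} L.~I. Hedberg, \emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HLXZ} B.~Hu, S.~Luo, J.~Xiao and X.~Zhou, \emph{On the holomorphic
differential operator $\frac d{dz}:Q_K\to L^q(WdA)$}, arXiv:2607.28366.

\bibitem{HZComp} B.~Hu and X.~Zhou, \emph{A non-testing characterization of
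bounded and compact composition operators on $\mathcal Q_p$ spaces},
arXiv:2606.08907.

\bibitem{HZBloch} B.~Hu and X.~Zhou, \emph{The $p$-Bloch--Carleson measure
problem for $0<p<\infty$: a complete characterization via Carleson tents},
arXiv:2606.16760.

\bibitem{HZDir} B.~Hu and X.~Zhou, \emph{A full characterization of the
Dirichlet Carleson embedding
$\operatorname{id}:\mathcal D^p_{p-1}\to L^p(\mu)$ for $p>2$},
arXiv:2608.31134.

\bibitem{Makarov} N.~G. Makarov, \emph{Probability methods in the theory of
conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem{Mei} T.~Mei, \emph{BMO is the intersection of two translates of dyadic
BMO}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 1003--1006.

\bibitem{PZ} J.~Pau and R.~Zhao, \emph{Carleson measures, Riemann--Stieltjes
and multiplication operators on a general family of function spaces}, Integral
Equations Operator Theory \textbf{78} (2014), 483--514.

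\bibitem{SL} J.~Sun and J.~Liu, \emph{Weighted composition--differentiation
operators on mixed-norm, derivative Hardy and $F(p,q,s)$ spaces},
arXiv:2610.19658.

\bibitem{Tolsa} X.~Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund
operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. (3)
\textbf{98} (2009), 393--426.

\bibitem{Zhao} R.~Zhao, \emph{On a general family of function spaces}, Ann.
Acad. Sci. Fenn. Math. Diss. \textbf{105} (1996).

\end{thebibliography}
\end{document}
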